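\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\arccot}{\operatorname{arccot}}
\newcommand{\Defect}{\mathsf{Defect}}
\newcommand{\res}{\mathbin{\vrule height 1.5ex depth 0pt width .12ex\vrule height .12ex depth 0pt width 1.2ex}}

\begin{document}

\title[Exact constants and optimal cone criteria]{Measures on Lipschitz graphs:\\ exact constants and optimal cone criteria}
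\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A75}
\keywords{Lipschitz graph, rectifiability, non-doubling measure, conical density, Hilbert space}

\begin{abstract}
Badger and Naples used a conical Dini function to identify the part of a Radon measure on $\RR^n$ that is carried by Lipschitz graphs. Their test loses a factor of $2$ in the Lipschitz constant, does not reach the constant zero, and is confined to finite dimensions. We give a test without these restrictions. In any separable Hilbert space, it identifies the part of a measure carried by graphs, of finite or infinite dimension, with any prescribed directions and Lipschitz constants. This includes affine planes, a case that Badger and Naples left open. For finite-dimensional graphs with unrestricted constant, we show that no Dini sum is needed: it is enough to compare the mass inside a cone of slope $\alpha$ in $B(x,r)$ with the mass outside the cone in $B(x,\lambda r)$. For $\alpha\geq 1+\sqrt2$, this criterion is valid if and only if $\lambda<(1+(1+\alpha)^2)^{-1/2}$.
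\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Relative to a given family of sets, a measure splits into a part that lives on countably many members of the family and a part that vanishes on all of them. The \emph{identification problem} \cite{Bad} asks how to recognize the two parts from the behavior of the measure near a point. For arbitrary Radon measures on $\RR^n$, it was solved for rectifiable curves by Badger and Schul \cite{BS} and for Lipschitz graphs by Badger and Naples \cite{BN}.

We strengthen the second result in two ways. Theorem \ref{t:main} covers every prescribed collection of directions and Lipschitz constants, in every dimension, with no loss. Theorem \ref{t:ratio} answers the original question of \cite{BN}, now in Hilbert space, by a single ratio of masses in place of a series, and with constants that are optimal for all sufficiently narrow cones.

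\subsection*{Cones and Lipschitz Graphs}
Let $H$ be $\RR^n$ or the real Hilbert space $\ell_2$. A \emph{measure} is a Borel regular outer measure on $H$ that is finite on bounded sets. Balls $B(x,r)$ are closed. Given a closed subspace $\{0\}\neq V\neq H$, write $\pi_V$ and $\pi_V^\perp$ for the orthogonal projections onto $V$ and $V^\perp$. For $\alpha\in[0,\infty)$, the \emph{bad cone} over $V$ of slope $\alpha$ is the open symmetric set
$$X=X(V,\alpha)=\{z\in H:|\pi_V^\perp z|>\alpha|\pi_Vz|\}=\{z\in H:\sqrt{1+\alpha^2}\,|\pi_Vz|<|z|\}.$$
We put $X_x=x+X$. An \emph{$X$-graph} is the graph of a function $f:V\to V^\perp$ with Lipschitz constant at most $\alpha$, and its dimension is $\dim V$. When $\alpha=0$, the $X$-graphs are the translates of $V$. Kirszbraun's extension theorem \cite[Theorem 1.12]{BL} gives the following standard fact.

\begin{lemma}[Geometric Lemma]\label{l:geometric}
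A set $E\subseteq H$ lies in an $X$-graph if and only if $y\notin X_x$ for all $x,y\in E$.
\end{lemma}

A measure is \emph{carried by} a family of Borel sets if it vanishes outside a countable union of them, and \emph{singular to} the family if it vanishes on each of them. Every measure $\mu$ is uniquely the sum of a measure carried by the family and a measure singular to it. The first summand is $\mu\res\Sigma$ for some countable union $\Sigma$ of members of the family; see \cite[\S1]{Bad}. For the family of all $m$-dimensional Lipschitz graphs, we write the decomposition as $\mu=\mu_G+\mu_G^\perp$.

Cone criteria for rectifiability go back to Besicovitch and Federer \cite{Fed}. In the classical criteria, and in the Dini condition of D\k{a}browski \cite{Dab}, the mass of a cone is normalized by $r^m$ and density bounds are assumed. Naples \cite[Theorem D]{Nap} proved that a pointwise doubling measure on $H$ is carried by $m$-dimensional Lipschitz graphs exactly when almost every $x$ has a bad cone $X$, over an $m$-dimensional subspace, with
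\begin{equation}\label{e:classical}
\lim_{r\downarrow0}\frac{\mu(B(x,r)\cap X_x)}{\mu(B(x,r))}=0.
\end{equation}
Doubling cannot be omitted. Cs\"ornyei, K\"aenm\"aki, Rajala, and Suomala \cite[Example 5.5]{CKRS} built a nonzero planar measure, singular to Lipschitz graphs, that satisfies \eqref{e:classical} almost everywhere for a fixed $V$ and all $\alpha>0$.

To treat general measures, Badger and Naples attach to each dyadic cube $Q\subset\RR^n$ and each cone $X$ of positive slope a finite family $\Delta^*_{Q,X}$ of cubes of the same size, which covers an annular portion of $\bigcup_{x\in Q}X_x$. They set $\Defect(\mu,Q,X)=\sum_{R\in\Delta^*_{Q,X}}\mu(R)/\mu(Q)$. Let $Q_k(x)$ denote the cube of generation $k$ containing $x$.

\begin{theorem}[Badger and Naples {\cite[Theorem 1.5]{BN}}]\label{t:BN}
For every measure $\mu$ on $\RR^n$ and $1\leq m\leq n-1$,
$$\mu_G=\mu\res\Big\{x:\sum_{k\geq0}\Defect(\mu,Q_k(x),X(V,\alpha))<\infty\text{ for some $\alpha>0$ and $V$, }\dim V=m\Big\}.$$
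\end{theorem}

For a fixed cone, the two implications in \cite{BN} do not match. Convergence of the series yields graphs with constant $\alpha$, but convergence is only proved on graphs with constant $\alpha/2$. The case $\alpha=0$ is excluded, and the identification of measures carried by planes is posed as an open problem in \cite[\S5]{BN}; for lines in $\RR^2$, see also \cite[\S1]{Bad}.

Merely reducing the factor $2$ would not close this gap. If $K\subset\RR$ is a Cantor set of positive length and $f(t)=\alpha t+\int_0^t\dist(s,K)\,ds$, then length on the graph of $f|_K$ is carried by $\beta$-Lipschitz graphs over the horizontal axis for every $\beta>\alpha$, and is singular to those with constant $\alpha$.

\subsection*{Discounted Defect}
Fix countable partitions $\cD_0,\cD_1,\dots$ of $H$ into nonempty bounded Borel sets, each refining the previous one, such that $\sup_{Q\in\cD_k}\diam Q\to0$. In $\RR^n$ one may use dyadic cubes, and in $\ell_2$ such partitions exist by separability. We call the members \emph{cubes}, regard each as labeled by its generation, and write $Q\subseteq P$ when $Q$ is $P$ or a descendant of $P$. As before, $x\in Q_k(x)\in\cD_k$.

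Let $X$ be a bad cone and let $P$ be a cube with $\mu(P)>0$. For $Q\subseteq P$, let $\Delta_P(Q)$ consist of the cubes $R\subseteq P$ of the same generation as $Q$ that are contained in $X_x$ for every $x\in Q$. Starting from $w_P(P)=1$, define \emph{weights} and \emph{discounted defects}, one generation at a time, by
\begin{equation}\label{e:defect}
\Defect_P(Q)=\sum_{R\in\Delta_P(Q)}w_P(R)\frac{\mu(R)}{\mu(P)},\qquad w_P(Q')=\big(1-\Defect_P(Q)\big)\,w_P(Q),
\end{equation}
where $Q'$ is any child of $Q$. No $X$-graph meets both $Q$ and a cube $R\in\Delta_P(Q)$. The recursion cancels equal amounts of mass from $Q$ and $R$, and canceled mass is never counted again. Put
\begin{align*}
G_P(x)&=\sum_{Q\subseteq P}\Defect_P(Q)\,\chi_Q(x)\qquad(x\in P),\\
D(\mu,P,X)&=\sum_{Q\subseteq P}\Defect_P(Q)\,w_P(Q)\frac{\mu(Q)}{\mu(P)}.
\end{align*}
If $\mu(P)=0$, set $G_P=\infty$ and $D(\mu,P,X)=1$. The \emph{discounted Dini function} is
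$$G^*_{\mu,X}(x)=\liminf_{k\to\infty}G_{Q_k(x)}(x).$$
It depends only on the masses of cubes in an arbitrarily small neighborhood of $x$. The total defect $D$ gives a quantitative version of Lemma \ref{l:geometric}, with absolute constants.

\begin{theorem}[Geometric Lemma for Measures]\label{t:quant}
If $\mu(P)>0$, then for every bad cone $X$,
$$\frac12D(\mu,P,X)\leq\inf_{\Gamma}\frac{\mu(P\setminus\Gamma)}{\mu(P)}\leq D(\mu,P,X),$$
where $\Gamma$ runs over all $X$-graphs. Moreover, a single $X$-graph contains $\mu$-almost all of $\{x\in P:G_P(x)<\infty\}$.
\end{theorem}

\begin{theorem}[Main Theorem]\label{t:main}
Let $\mu$ be a measure on $H$. Let $\cX$ be any nonempty family of bad cones, of slopes $\alpha\geq0$, over subspaces of finite or infinite dimension. Let $\mu=\mu_\cX+\mu_\cX^\perp$ be the decomposition of $\mu$ relative to the family of all $X$-graphs with $X\in\cX$.
\begin{enumerate}
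\item If $\cX$ is countable, in particular if it consists of one cone, then
\begin{align*}
\mu_\cX&=\mu\res\{x:G^*_{\mu,X}(x)=0\text{ for some }X\in\cX\},\\
\mu_\cX^\perp&=\mu\res\{x:G^*_{\mu,X}(x)=\infty\text{ for every }X\in\cX\}.
\end{align*}
\item For arbitrary $\cX$,
\begin{align*}
\mu_\cX&=\mu\res\Big\{x:\lim_{k\to\infty}\inf_{X\in\cX}D(\mu,Q_k(x),X)=0\Big\},\\
\mu_\cX^\perp&=\mu\res\Big\{x:\lim_{k\to\infty}\inf_{X\in\cX}D(\mu,Q_k(x),X)=1\Big\}.
\end{align*}
\end{enumerate}
\end{theorem}

The cancellation in \eqref{e:defect} is a multiscale form of the local ratio method of Bar-Yehuda and Even for weighted vertex covers \cite{BE}. Measuring the distance to the Lipschitz property through the graph of violating pairs is familiar in property testing; see e.g.~\cite{CS}.

\subsection*{Cone Ratios}
The price of exactness in Theorem \ref{t:main} is a recursive definition. For finite-dimensional graphs with unrestricted constant there is a criterion in closed form. For $0<\lambda\leq1$, define
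$$\Theta_\lambda(\mu,X,x)=\limsup_{r\downarrow0}\frac{\mu(B(x,r)\cap X_x)}{\mu(B(x,\lambda r)\setminus X_x)},$$
where a fraction with denominator zero is $\infty$. Condition \eqref{e:classical} says that $\Theta_1=0$. Put
\begin{equation}\label{e:Lambda}
\Lambda(\alpha)=\sqrt{\frac{1+\alpha^2}{1+9\alpha^2}}\quad(0<\alpha\leq1),\qquad
\Lambda(\alpha)=\frac1{\sqrt{1+(1+\alpha)^2}}\quad(\alpha\geq1).
\end{equation}
This function is continuous, is less than $(1+\alpha^2)^{-1/2}$, and tends to $1$ as $\alpha\downarrow0$.

\begin{theorem}\label{t:ratio}
Let $\mu$ be a measure on $H$ and let $1\leq m<\dim H$ be an integer. With $X=X(V,\alpha)$ ranging over the cones with $\dim V=m$ and $\alpha>0$,
\begin{align*}
\mu_G&=\mu\res\{x:\text{for some $X$, }\Theta_\lambda(\mu,X,x)=0\text{ for all }0<\lambda\leq1\},\\
\mu_G^\perp&=\mu\res\{x:\text{for every $X$, }\Theta_\lambda(\mu,X,x)\geq1\text{ for all }0<\lambda<\Lambda(\alpha)\}.
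\end{align*}
\end{theorem}

For pointwise doubling measures, $\Theta_1=0$ implies $\Theta_\lambda=0$ for all $\lambda$, so this contains Naples' theorem. The next result shows that the bound $\Lambda(\alpha)$ for narrow cones, the threshold $1$, and the finiteness of $m$ are all sharp.

\begin{theorem}\label{t:sharp}
Let $X=X(V,\alpha)\subset\RR^n$, where $1\leq\dim V\leq n-1$ and $\alpha>0$.
\begin{enumerate}
\item Suppose that $\alpha\geq1+\sqrt2$ and $\lambda=\Lambda(\alpha)$, or that $(1+\alpha^2)^{-1/2}<\lambda\leq1$. Then some probability measure $\mu$ on $\RR^n$ is singular to Lipschitz graphs and satisfies $\Theta_\lambda(\mu,X,x)=0$ on its support.
\item Some probability measure $\mu$ on $\RR^n$ is singular to Lipschitz graphs and satisfies $\Theta_\lambda(\mu,X,x)\leq1$ on its support for all $0<\lambda\leq1$.
\end{enumerate}
Furthermore:
\begin{enumerate}\setcounter{enumi}{2}
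\item There are a finite measure $\mu$ on $\ell_2$, carried by hyperplanes, and a set $K$ with $\mu(K)>0$, such that $\Theta_\lambda(\mu,X(V,\alpha),x)=\infty$ for all $x\in K$, all closed subspaces $V$ of codimension one, all $\alpha>0$, and all $\lambda<\Lambda(\alpha)$.
\end{enumerate}
\end{theorem}

We do not determine the optimal $\lambda$ when $\alpha<1+\sqrt2$. In that range, the two theorems only place it between $\Lambda(\alpha)$ and $(1+\alpha^2)^{-1/2}$.

\subsection*{Consequences}
Taking $\cX=\{X(V,0):\dim V=m\}$ in the main theorem answers the question about planes. A version with a single Dini function is given in \S\ref{s:variations}.

\begin{corollary}
A measure $\mu$ on $H$ is carried by affine $m$-planes if and only if $\inf_{\dim V=m}D(\mu,Q_k(x),X(V,0))\to0$ at $\mu$-a.e.~$x$. It is singular to affine $m$-planes if and only if the same quantity tends to $1$ at $\mu$-a.e.~$x$.
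\end{corollary}

Since $\Lambda(\alpha)\to1$ as $\alpha\downarrow0$, Theorem \ref{t:ratio} shows that the phenomenon in \cite[Example 5.5]{CKRS} disappears as soon as the ball in the denominator is shrunk by any fixed factor.

\begin{corollary}
Fix $0<\lambda<1$. Suppose that for $\mu$-a.e.~$x$ there is an $m$-dimensional subspace $V$ such that $\mu(B(x,r)\cap X_x(V,\alpha))/\mu(B(x,\lambda r))\to0$ as $r\downarrow0$ for all $\alpha>0$. Then $\mu$ is carried by $m$-dimensional Lipschitz graphs.
\end{corollary}

\subsection*{Organization}
Graphs are constructed in \S\ref{s:sufficient}, and the converse estimates are in \S\ref{s:necessary}. Theorems \ref{t:quant}, \ref{t:main}, and \ref{t:ratio} are proved in \S\ref{s:main}, and Theorem \ref{t:sharp} in \S\ref{s:examples}. In \S\ref{s:variations}, we remove the series from Theorem \ref{t:BN} itself and extend the main theorem to smooth submanifolds.

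\section{Sufficient Conditions}\label{s:sufficient}

It costs nothing to study the discounted defect for conditions on $N\geq2$ points. An \emph{obstruction} is an open set $\cB\subseteq H^N$ that is invariant under permutations of the coordinates and contains no constant tuple. A set $E\subseteq H$ is \emph{free} if $E^N\cap\cB=\emptyset$. A bad cone $X$ defines the obstruction $\{(x,y):y\in X_x\}$, whose free sets are the subsets of $X$-graphs by Lemma \ref{l:geometric}.

Fix an obstruction $\cB$ and a cube $P$ with $\mu(P)>0$. A tuple of cubes $R_1,\dots,R_N\subseteq P$ of a common generation is \emph{forbidden} if $R_1\times\dots\times R_N\subseteq\cB$. Replace the first formula in \eqref{e:defect} by
\begin{equation}\label{e:general}
\Defect_P(Q)=\sum_{(Q,R_2,\dots,R_N)\text{ forbidden}}\ \prod_{i=2}^Nw_P(R_i)\frac{\mu(R_i)}{\mu(P)},
\end{equation}
and define $w_P$, $G_P$, $D(\mu,P,\cB)$, and $G^*_{\mu,\cB}$ as before. For a cone, nothing has changed.

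The tuple $(Q,\dots,Q)$ is never forbidden. Hence induction on the generation gives
$$0\leq w_P(Q)\leq1,\qquad 0\leq\Defect_P(Q)\leq1-\big(\mu(Q)/\mu(P)\big)^{N-1}.$$
For $x\in P$, the weights $w_P(Q_k(x))$ decrease to the limit
$$W_P(x)=\prod_{x\in Q\subseteq P}\big(1-\Defect_P(Q)\big)\leq e^{-G_P(x)}.$$
Almost every $x$ lies in no cube of measure zero. At such a point all the factors are positive, so
\begin{equation}\label{e:WG}
W_P(x)>0\iff G_P(x)<\infty\qquad\text{for $\mu$-a.e.~}x\in P.
\end{equation}
Finally, telescoping and integrating give
\begin{equation}\label{e:telescope}
1-W_P=\sum_{Q\subseteq P}\Defect_P(Q)\,w_P(Q)\,\chi_Q,\qquad D(\mu,P,\cB)=\frac1{\mu(P)}\int_P(1-W_P)\,d\mu\leq1.
\end{equation}

\begin{proposition}\label{p:free}
There is a closed free set $E_P$ such that $G_P=\infty$ at $\mu$-a.e.~point of $P\setminus E_P$ and $\mu(P\setminus E_P)\leq D(\mu,P,\cB)\,\mu(P)$.
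\end{proposition}

\begin{proof}
Let $E_P$ be the support of the measure $W_P\,d(\mu\res P)$. Since $H$ is separable, $W_P=0$ almost everywhere on $P\setminus E_P$. The two stated properties follow from \eqref{e:WG} and \eqref{e:telescope}, and it remains to prove that $E_P$ is free.

Suppose that $(x_1,\dots,x_N)\in E_P^N\cap\cB$. Choose $\rho>0$ with $\prod_iB(x_i,2\rho)\subseteq\cB$, and put
$$U_i=P\cap B(x_i,\rho),\qquad a_i=\frac1{\mu(P)}\int_{U_i}W_P\,d\mu>0.$$
Let $x\in U_1$, and let $k$ be so large that the cubes in $\cD_k$ are descendants of cubes of the generation of $P$ and have diameter at most $\rho$. If $R_i\in\cD_k$ meets $U_i$ for $2\leq i\leq N$, then $(Q_k(x),R_2,\dots,R_N)$ is forbidden. Since $w_P(R)\geq W_P$ on $R$, formula \eqref{e:general} gives
$$\Defect_P(Q_k(x))\geq a_2\cdots a_N>0.$$
This holds for all large $k$, so $G_P(x)=\infty$ and $W_P(x)=0$. As $x\in U_1$ was arbitrary, $a_1=0$, a contradiction.
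\end{proof}

We turn to cone ratios. The constant $\Lambda(\alpha)$ comes from the following inclusion.

\begin{lemma}\label{l:inclusion}
Let $X=X(V,\alpha)$ with $\alpha>0$, and let $0<\lambda<\Lambda(\alpha)$. There are $\beta,s>0$ such that whenever $y-x\in X(V,\beta)$ and $\lambda r=s|x-y|$,
$$B(y,\lambda r)\setminus X_y\subseteq B(x,r)\cap X_x.$$
\end{lemma}

\begin{proof}
Put $c=\alpha/\sqrt{1+\alpha^2}$. Let $\kappa=2c$ if $\alpha\leq1$ and $\kappa=\sqrt{1+\alpha^2}$ if $\alpha\geq1$. Every $z\notin X$ satisfies
\begin{equation}\label{e:outside}
|\pi_V^\perp z|\leq c|z|,\qquad \alpha|\pi_Vz|+|\pi_V^\perp z|\leq\kappa|z|.
\end{equation}
The first inequality is the definition of $X$. The second is Cauchy--Schwarz when $\alpha\geq1$. When $\alpha\leq1$, it holds because $(\alpha+t)/\sqrt{1+t^2}$ is increasing for $0\leq t\leq\alpha$.

In both cases, \eqref{e:Lambda} reads $\Lambda(\alpha)^{-2}=\kappa^2+2c\kappa+1$. We can therefore choose $0<s<1/\kappa$ with $1+2cs+s^2<(s/\lambda)^2$. If $e\in V^\perp$ is a unit vector and $z\in B(0,s)\setminus X$, then \eqref{e:outside} gives
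$$|e+z|\leq\sqrt{1+2cs+s^2}<s/\lambda,\qquad |\pi_V^\perp(e+z)|-\alpha|\pi_V(e+z)|\geq1-\kappa s>0.$$
The margins do not depend on $e$ or $z$. Every unit vector $u\in X(V,\beta)$ is within $2/\beta$ of a unit vector in $V^\perp$. Thus, for $\beta$ large, $u+z\in B(0,s/\lambda)\cap X$ for all such $u$ and $z$. This is the assertion for $x=0$ and $y=u$. The general case follows by translation and dilation.
\end{proof}

\begin{proposition}\label{p:ratio-suff}
Let $m<\infty$. The set of $x$ such that $\Theta_\lambda(\mu,X(V,\alpha),x)<1$ for some $m$-dimensional $V$, some $\alpha>0$, and some $\lambda<\Lambda(\alpha)$ is contained in countably many $m$-dimensional Lipschitz graphs.
\end{proposition}

\begin{proof}
The quantity $\Theta_\lambda(\mu,X,x)$ does not increase when $X$ shrinks or $\lambda$ grows. If $\alpha'>\alpha$ and $\|\pi_V-\pi_{V'}\|\leq(1+\alpha^2)^{-1/2}-(1+\alpha'^2)^{-1/2}$, then $X(V',\alpha')\subseteq X(V,\alpha)$. The $m$-dimensional subspaces form a separable space in this metric, and $\Lambda$ is continuous. Hence countably many triples $(V,\alpha,\lambda)$ account for the whole set. Fix one of them, and take $\beta$ and $s$ from Lemma \ref{l:inclusion}.

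Write $b(x,r)=\mu(B(x,r)\cap X_x)$ and $g(x,r)=\mu(B(x,\lambda r)\setminus X_x)$. Every point with $\Theta_\lambda<1$ belongs to one of the sets
$$E_j=\{x:b(x,r)<g(x,r)\text{ for all }0<r\leq1/j\}.$$
Suppose that $x,y\in E_j$, $y-x\in X(V,\beta)$, and $r=s|x-y|/\lambda\leq1/j$. Lemma \ref{l:inclusion} applies to both orderings of the pair, so
$$g(y,r)\leq b(x,r)<g(x,r)\leq b(y,r)<g(y,r),$$
which is absurd. By Lemma \ref{l:geometric}, each subset of $E_j$ of diameter at most $\lambda/(js)$ lies in an $X(V,\beta)$-graph. Countably many such subsets cover $E_j$.
\end{proof}

\section{Necessary Conditions}\label{s:necessary}

Each unit of mass outside a free set can be canceled only once. This observation takes the place of the bounded overlap argument in \cite{BN}, and it is the reason that neither the dimension nor a gap between two cones enters the next estimate.

\begin{proposition}\label{p:cancel}
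Let $\cB\subseteq H^N$ be an obstruction and let $\Gamma$ be a closed free set. For every cube $P$ with $\mu(P)>0$,
\begin{equation}\label{e:cancel}
D(\mu,P,\cB)\,\mu(P)\leq N\mu(P\setminus\Gamma).
\end{equation}
Furthermore, $G^*_{\mu,\cB}(x)=0$ at $\mu$-a.e.~$x\in\Gamma$.
\end{proposition}

\begin{proof}
By \eqref{e:general},
$$D(\mu,P,\cB)=\sum_{(R_1,\dots,R_N)\text{ forbidden}}\ \prod_{i=1}^Nw_P(R_i)\frac{\mu(R_i)}{\mu(P)}.$$
Since $\Gamma$ is free, every forbidden tuple has an entry disjoint from $\Gamma$. By symmetry, the sum is at most $N$ times the sum over the tuples with $R_1\cap\Gamma=\emptyset$. Using \eqref{e:telescope}, we get
$$D(\mu,P,\cB)\,\mu(P)\leq N\sum_{\substack{Q\subseteq P\\ Q\cap\Gamma=\emptyset}}\Defect_P(Q)\,w_P(Q)\,\mu(Q)\leq N\int_{P\setminus\Gamma}(1-W_P)\,d\mu,$$
which proves \eqref{e:cancel}.

Now fix $P_0\in\cD_0$ and let $d_k=\sup_{Q\in\cD_k}\diam Q$. Sum \eqref{e:cancel} over the cubes $P\subseteq P_0$ of generation $k$ that meet $\Gamma$ and have positive measure. By \eqref{e:telescope},
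$$\int_{\Gamma\cap P_0}\big(1-W_{Q_k(x)}(x)\big)\,d\mu(x)\leq N\mu(\{y\in P_0:0<\dist(y,\Gamma)\leq d_k\}).$$
The right side tends to zero. By Fatou's lemma, $\limsup_kW_{Q_k(x)}(x)=1$ at $\mu$-a.e.~$x\in\Gamma\cap P_0$. Since $G_P\leq-\log W_P$, we have $G^*_{\mu,\cB}(x)=0$ at these points.
\end{proof}

For cone ratios we adapt the proof of \cite[Proposition 3.1]{BN}. We count small pieces of the graph instead of cubes in the ambient space, so $H$ may be infinite-dimensional.

\begin{proposition}\label{p:ratio-nec}
Let $\dim V=m<\infty$ and $0\leq\gamma<\alpha$. If $\Gamma$ is an $X(V,\gamma)$-graph and $X=X(V,\alpha)$, then at $\mu$-a.e.~$x\in\Gamma$ we have $\Theta_\lambda(\mu,X,x)=0$ for all $0<\lambda\leq1$.
\end{proposition}

\begin{proof}
By monotonicity, it suffices to treat one $\lambda$. Let $\Gamma$ be the graph of $f$, and put $h(y)=|\pi_V^\perp y-f(\pi_Vy)|$. If $x\in\Gamma$ and $y\in X_x$, then $h(y)\geq(1-\gamma/\alpha)|\pi_V^\perp(y-x)|$, and so
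\begin{equation}\label{e:height}
c_0|y-x|\leq h(y)\leq(1+\gamma)|y-x|,\qquad c_0=\frac{\alpha-\gamma}{\sqrt{1+\alpha^2}}.
\end{equation}
For $k\geq0$ and $x\in\spt(\mu\res\Gamma)$, set $\rho_k=\lambda2^{-k-1}$ and
$$A_k(x)=X_x\cap B(x,2^{-k})\setminus B(x,2^{-k-1}),\qquad\varepsilon_k(x)=\frac{\mu(A_k(x))}{\mu(\Gamma\cap B(x,\rho_k))}.$$

The projection $\pi_V:\Gamma\to V$ is bi-Lipschitz. Hence, for any $y\in H$, the set $\Gamma\cap B(y,2^{-k})$ can be partitioned into at most $C=C(m,\gamma,\lambda)$ Borel sets of diameter at most $\rho_k$. Each such set $S$ is contained in $\Gamma\cap B(x,\rho_k)$ for all $x\in S$. Therefore
$$\int_{\Gamma\cap B(y,2^{-k})}\frac{d\mu(x)}{\mu(\Gamma\cap B(x,\rho_k))}\leq C.$$
By Tonelli's theorem and \eqref{e:height}, for every $t>0$,
$$\int_{\Gamma\cap B(0,t)}\varepsilon_k\,d\mu\leq C\mu\big(\{y\in B(0,t+1):c_02^{-k-1}\leq h(y)\leq(1+\gamma)2^{-k}\}\big).$$
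The sets on the right have bounded overlap as $k$ varies. Thus $\sum_k\varepsilon_k(x)<\infty$ at $\mu$-a.e.~$x\in\Gamma$.

Take such an $x$, and let $2^{-k-1}<r\leq2^{-k}$. For $j\geq k$ we have $\Gamma\cap B(x,\rho_j)\subseteq B(x,\lambda r)\setminus X_x$. Consequently,
$$\mu(B(x,r)\cap X_x)\leq\sum_{j\geq k}\mu(A_j(x))\leq\mu(B(x,\lambda r)\setminus X_x)\sum_{j\geq k}\varepsilon_j(x).$$
The last sum tends to zero as $r\downarrow0$.
\end{proof}

\section{Proof of the Main Theorems}\label{s:main}

Theorem \ref{t:quant} is the case $N=2$ of Propositions \ref{p:free} and \ref{p:cancel}, because $X$-graphs are closed and free and every free set lies in an $X$-graph. For the same reason, Theorem \ref{t:main} is a special case of the following statement.

\begin{theorem}\label{t:general}
Let $\cX$ be a nonempty family of obstructions. Let $\mu=\mu_\cX+\mu_\cX^\perp$ be the decomposition of $\mu$ relative to the closed sets that are free for at least one $\cB\in\cX$. Then both conclusions of Theorem \ref{t:main} hold, with $\cB$ in place of $X$.
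\end{theorem}

\begin{proof}
Write $\mu_\cX=\mu\res\Sigma$, where $\Sigma=\bigcup_i\Gamma_i$ and $\Gamma_i$ is closed and free for some $\cB_i\in\cX$, with $\cB_i\subseteq H^{N_i}$. For every cube $P$ of positive measure and every $\cB\in\cX$, the set $E_P$ from Proposition \ref{p:free} satisfies
\begin{equation}\label{e:inside}
\mu(E_P\setminus\Sigma)=\mu_\cX^\perp(E_P)=0.
\end{equation}
In each part of the theorem the two displayed sets are disjoint. It is therefore enough to show that the first contains almost all of $\Sigma$ and the second almost all of $H\setminus\Sigma$.

(1) By Proposition \ref{p:cancel}, $G^*_{\mu,\cB_i}=0$ almost everywhere on $\Gamma_i$. By \eqref{e:inside} and Proposition \ref{p:free}, $G_P=\infty$ almost everywhere on $P\setminus\Sigma$, for each $P$ and $\cB$. There are countably many pairs $(P,\cB)$. Hence at $\mu$-a.e.~$x\notin\Sigma$ we have $G^*_{\mu,\cB}(x)=\infty$ for all $\cB\in\cX$.

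(2) Every open set is a countable union of cubes, so the cubes generate the Borel $\sigma$-algebra. Apply the martingale convergence theorem in each cube of $\cD_0$. For every Borel set $A$, it gives
$$\frac{\mu(A\cap Q_k(x))}{\mu(Q_k(x))}\to\chi_A(x)\qquad\text{at $\mu$-a.e.~}x.$$
At $\mu$-a.e.~$x\in\Gamma_i$, inequality \eqref{e:cancel} now yields
$$\inf_{\cB\in\cX}D(\mu,Q_k(x),\cB)\leq N_i\,\frac{\mu(Q_k(x)\setminus\Gamma_i)}{\mu(Q_k(x))}\to0.$$
In the other direction, Proposition \ref{p:free} and \eqref{e:inside} show that
$$1\geq D(\mu,P,\cB)\geq\frac{\mu(P\setminus E_P)}{\mu(P)}\geq\frac{\mu(P\setminus\Sigma)}{\mu(P)}.$$
The last expression does not depend on $\cB$. Along $P=Q_k(x)$, it tends to $1$ at $\mu$-a.e.~$x\notin\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ratio}]
Let $E_0$ be the first set in the statement and let $E_1$ be the complement of the second. Then $E_0\subseteq E_1$. By Proposition \ref{p:ratio-suff}, $E_1$ is contained in a countable union $\Sigma$ of $m$-dimensional Lipschitz graphs. By Proposition \ref{p:ratio-nec}, $\mu(\Gamma\setminus E_0)=0$ for every $m$-dimensional Lipschitz graph $\Gamma$. It follows that $E_0$, $E_1$, and $\Sigma$ agree up to null sets, and that $\mu\res(H\setminus\Sigma)$ vanishes on every such graph. Uniqueness of the decomposition finishes the proof.
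\end{proof}

\section{Examples}\label{s:examples}

We now prove Theorem \ref{t:sharp}. As in \cite[Example 5.5]{CKRS}, the idea behind part (1) is to hide the mass in a cone behind much heavier mass outside it.

\subsection*{Cantor Measures}
Let $F_1,F_2,\dots\subset\RR^n$ be finite sets, and let $\nu_k$ be a probability measure on $F_k$ that gives each point a mass in $(0,1/2]$. For a rapidly decreasing sequence $t_k>0$, let $\mu$ be the law of $\sum_kt_kp_k$, where the \emph{digits} $p_k$ are independent with laws $\nu_k$. Let $K$ be the support of $\mu$.

A \emph{$k$-cell} is the set of points of $K$ with prescribed first $k$ digits, and $C_k(x)$ is the $k$-cell containing $x$. Put $\delta_k=\sum_{j>k}t_j\diam F_j$. If $x$ and $y$ lie in the same $(k-1)$-cell and have $k$th digits $p$ and $q$, then
\begin{equation}\label{e:digits}
|y-x-t_k(q-p)|\leq\delta_k.
\end{equation}
Choosing $t_1,t_2,\dots$ successively, we can make the ratios $\delta_k/t_k$ smaller than any prescribed positive numbers. We always require that, for distinct $p,q\in F_k$,
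\begin{equation}\label{e:fast}
\frac{\delta_k}{t_k}\leq\frac{|q-p|}{k+1},\qquad\text{and}\qquad\frac{\delta_k}{t_k}<\dist(q-p,\overline X)\ \text{ if }q-p\notin\overline X.
\end{equation}
In particular, digits are unique.

Given $x\in K$ and $r>0$, let $k_0$ be the least $k$ such that $B(x,r)$ meets $C_{k-1}(x)\setminus C_k(x)$. Then $k_0\to\infty$ as $r\downarrow0$, and $r\geq k_0\delta_{k_0}$ by \eqref{e:digits} and \eqref{e:fast}. Put $Y_k=X_x\cap C_{k-1}(x)\setminus C_k(x)$. For fixed $\lambda$ and small $r$, we obtain
\begin{equation}\label{e:k0}
C_{k_0}(x)\subseteq B(x,\lambda r),\qquad K\cap B(x,r)\cap X_x\subseteq\bigcup_{k\geq k_0}Y_k.
\end{equation}

\begin{lemma}\label{l:singular}
Let $(u_i)$ be a dense sequence in the unit sphere, and let $I_1,I_2,\dots$ be disjoint finite sets of indices. Suppose that for each $i$ and $k\in I_i$, two distinct points of $F_k$ have difference parallel to $u_i$. Suppose also that $\prod_{k\in I_i}(1-\min\nu_k)\leq1/2$, where $\min\nu_k$ is the least mass of a point. Then $\mu$ is singular to Lipschitz graphs.
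\end{lemma}

\begin{proof}
Let $\Gamma$ be an $X'$-graph. Since $X'$ is a nonempty open cone, there is $\rho>0$ with $B(u_i,\rho)\subset X'$ for infinitely many $i$. Let $k\in I_i$ for such an $i$, with $k\geq1/\rho$. By \eqref{e:digits} and \eqref{e:fast}, every $(k-1)$-cell contains two $k$-cells $C,C'$ with $C'-C\subset X'$. The graph misses one of them. Hence the total mass of the $k$-cells meeting $\Gamma$ is at most $1-\min\nu_k$ times that of the $(k-1)$-cells meeting $\Gamma$. This total mass is halved infinitely often, so $\mu(\Gamma)=0$.
\end{proof}

\subsection*{The Optimal Radius}
Call a finite set $F$ \emph{shielded} if its points can be given integer levels $\ell(p)$, with the highest level attained at least twice, so that the following holds. For all distinct $p,q\in F$ with $q-p\in\overline X$, there is $z\in F$ with
\begin{equation}\label{e:shield}
\ell(z)>\ell(q)\qquad\text{and}\qquad|z-p|<\lambda|q-p|.
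\end{equation}
If $\ell(p)>\ell(q)$, one may take $z=p$.

\begin{lemma}\label{l:shield}
Let $\alpha$ and $\lambda$ be as in Theorem \ref{t:sharp}(1). For a dense set of unit vectors $u$, some shielded set contains two distinct points whose difference is parallel to $u$.
\end{lemma}

\begin{proof}
If $u\notin\overline X$, take $\{0,u\}$ with both points on the same level. It remains to treat $u\in X\setminus V^\perp$. We work in the plane spanned by $\pi_Vu$ and $\pi_V^\perp u$. In that plane, $\overline X$ is the union of the lines through $0$ that make an angle at most $\theta=\arccot\alpha$ with $\pi_V^\perp u$.

\emph{Case 1: $\alpha\geq1+\sqrt2$ and $\lambda=\Lambda(\alpha)$.} Here $2\theta\leq\pi/4$. The vector $u$ makes an angle $\omega\in(0,\theta)$ with one of the two boundary lines. Fix $b$ with $\alpha<b<\cot\omega$, and put $\varphi(s)=\lambda\sqrt{1+(b+s)^2}$. Then $\varphi(1)>1$ and $\varphi(s)-s$ is decreasing. Hence there is an integer $L\geq2$ with
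$$\varphi(s)>s+1/L\qquad(0\leq s\leq1).$$
Choose $\tau>0$ so small that $a=\cot(\omega+\tau)\geq b$ and $\pi/4+\tau<\arccot(1-1/L)$. Take orthonormal coordinates in the plane in which the lines of $\overline X$ have inclinations filling $[\tau,\tau+2\theta]$ and $u$ is parallel to $(a,1)$. Let $F$ consist of the points
$$p_i=(-a-i/L,\,0)\quad(0\leq i\leq L),\qquad q_j=(j/L,\,1),\quad f_j=(j/L,\,0)\quad(0\leq j<L),$$
with levels $\ell(p_i)=i$, $\ell(q_j)=j$, and $\ell(f_j)=L+1$. Note that $q_0-p_0=(a,1)$.

Nonzero horizontal differences are not in $\overline X$, because $\tau>0$. Neither are the differences $q_j-f_i$, whose inclinations are at least $\arccot(1-1/L)>2\theta+\tau$. So only the pairs $p_i,q_j$ need to be checked. For these,
$$\lambda|q_j-p_i|\geq\varphi\big(\max(i,j)/L\big)>\big(\max(i,j)+1\big)/L.$$
If $(p,q)=(p_i,q_j)$ with $i\leq j$, then $z=p_{j+1}$ satisfies \eqref{e:shield}. If $(p,q)=(q_j,p_i)$ with $j\leq i\leq L-2$, take $z=q_{i+1}$. If $(p,q)=(q_j,p_i)$ with $i\geq L-1$, take $z=f_j$, which is at distance $1$ from $q_j$. In the remaining cases $\ell(p)>\ell(q)$.

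\emph{Case 2: $(1+\alpha^2)^{-1/2}<\lambda\leq1$.} Take coordinate axes along $\pi_Vu$ and $\pi_V^\perp u$, so that $u$ is parallel to $(a,1)$ with $a>0$. The function $\lambda\sqrt{1+s^2}-s$ is decreasing and is positive at $s=1/\alpha$. Choose an integer $L$ such that this function exceeds $1/L$ on $[0,1/\alpha]$, and an integer $J>L/\alpha$. Let $F$ consist of $p_j=(-a-j/L,0)$ and $q_j=(j/L,1)$, both of level $j$, for $0\leq j\leq J$.

Nonzero horizontal differences are again outside $\overline X$. If $q_j-p_i\in\overline X$, then $l=\max(i,j)\leq L/\alpha<J$, and
$$\lambda|q_j-p_i|\geq\lambda\sqrt{1+(l/L)^2}>(l+1)/L.$$
Thus \eqref{e:shield} holds with $z=p_{l+1}$ when $p=p_i$, and with $z=q_{l+1}$ when $p=q_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}(1)]
Choose a dense sequence of unit vectors $u_i$ and corresponding shielded sets $F^i$ from Lemma \ref{l:shield}. Give $p\in F^i$ a mass proportional to $(i\,\#F^i)^{\ell(p)}$. Each mass is at most $1/2$, because the top level is attained twice. Use this weighted set as $(F_k,\nu_k)$ for all $k$ in a block $I_i$. We take the blocks consecutive and long enough for Lemma \ref{l:singular} to apply, so that $\mu$ is singular to Lipschitz graphs.

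Put $\varepsilon_k=1/i$ for $k\in I_i$. Whenever $p,q,z\in F_k$ satisfy \eqref{e:shield}, we have $\nu_k(q)\leq\varepsilon_k\nu_k(z)/\#F_k$. In addition to \eqref{e:fast}, we require for all such triples that
\begin{equation}\label{e:margin}
|z-p|+2\delta_k/t_k\leq\lambda|q-p|.
\end{equation}

Let $x\in K$ have $k$th digit $p$, and let $y\in Y_k\cap B(x,r)$ have $k$th digit $q$. By \eqref{e:digits} and \eqref{e:fast}, $q-p\in\overline X$. Take $z$ as in \eqref{e:shield}. By \eqref{e:digits} and \eqref{e:margin}, every point of $C_{k-1}(x)$ with $k$th digit $z$ is within distance
$$t_k|z-p|+\delta_k\leq\lambda\big(t_k|q-p|-\delta_k\big)\leq\lambda r$$
of $x$. Hence $\mu(C_k(y))\leq(\varepsilon_k/\#F_k)\,\mu(C_{k-1}(x)\cap B(x,\lambda r))$. Summing over the possible digits $q$,
$$\mu(Y_k\cap B(x,r))\leq\varepsilon_k\,\mu(C_{k-1}(x)\cap B(x,\lambda r)).$$
Now use \eqref{e:k0} and $\mu(C_k(x))\leq\frac12\mu(C_{k-1}(x))$. For small $r$,
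$$\mu(B(x,r)\cap X_x)\leq\varepsilon_{k_0}\Big(\mu(B(x,\lambda r))+\sum_{k\geq k_0}\mu(C_k(x))\Big)\leq3\varepsilon_{k_0}\,\mu(B(x,\lambda r)).$$
It follows that $\mu(B(x,\lambda r)\setminus X_x)\geq(1-3\varepsilon_{k_0})\,\mu(B(x,\lambda r))$. Since $\varepsilon_{k_0}\to0$ as $r\downarrow0$, we conclude that $\Theta_\lambda(\mu,X,x)=0$.
\end{proof}

\subsection*{The Optimal Threshold}

\begin{proof}[Proof of Theorem \ref{t:sharp}(2)]
Let $(u_i)$ be dense in the unit sphere, and fix a nonzero $v\in V$. Put $F_k=\{0,u_i\}$ if $k=i^2$, and $F_k=\{0,v\}$ otherwise, with equal masses. By Lemma \ref{l:singular}, $\mu$ is singular to Lipschitz graphs.

Since $v\notin\overline X$, the set $Y_k$ is empty unless $k$ is a square, and always $\mu(Y_k)\leq2^{-k}$. Let $l$ be the least square with $l\geq k_0$. Then $\sum_{k>l}\mu(Y_k)=o(2^{-l})$ as $r\downarrow0$. By \eqref{e:k0},
$$\mu(B(x,r)\cap X_x)\leq(1+o(1))2^{-l},\qquad\mu(B(x,\lambda r)\setminus X_x)\geq\mu(C_l(x)\setminus X_x)\geq(1-o(1))2^{-l}.$$
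Hence $\Theta_\lambda(\mu,X,x)\leq1$.
\end{proof}

\subsection*{Infinite-Dimensional Graphs}
The last example is related to the failure of the density theorem in Hilbert space, discovered by Preiss \cite{Pre}.

\begin{proof}[Proof of Theorem \ref{t:sharp}(3)]
Split an orthonormal basis of $\ell_2$ into a vector $e_0$ and blocks $F_1,F_2,\dots$ with $\#F_k=4^k$. Choose a dense sequence $(v_k)$ in $\ell_2$ with $v_k$ in the span of $e_0$ and the blocks $F_j$, $j<k$. Choose $t_k>0$ with $\sum_{j>k}t_j(1+|v_j|)\leq t_k/k$.

Let $\nu$ be the law of $\sum_kt_kp_k$, where the $p_k\in F_k$ are independent and uniformly distributed. Its support $K$ lies in $e_0^\perp$. For each $k\geq1$ and each $(k-1)$-cell $C$, with digits $p_1,\dots,p_{k-1}$, place an \emph{atom of generation $k$} of mass $2^{-k}\nu(C)$ at $\sum_{j<k}t_jp_j+t_kv_k$. Let $\mu$ be the sum of $\nu$ and all the atoms. It is finite and carried by hyperplanes.

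Fix $x\in K$, with digits $p_k$. The points of $K\setminus C_k(x)$ and the atoms of generation at most $k$ are at distance at least $t_k$ from $x$, as one sees from their coordinates in $F_1,\dots,F_k$. The later atoms that come from cells outside $C_k(x)$ are at distance at least $(1-1/k)t_k$. The remaining atoms have total mass at most $\nu(C_k(x))$. So for fixed $\rho<1$ and large $k$,
$$\mu(B(x,\rho t_k))\leq2\nu(C_k(x))=2\cdot4^{-k}\nu(C_{k-1}(x)).$$

Let $V=e^\perp$ with $|e|=1$, let $X=X(V,\alpha)$, and let $\lambda<\Lambda(\alpha)<(1+\alpha^2)^{-1/2}$. Choose $\beta>\alpha$ and $\rho<1$ with $\lambda\sqrt{1+\beta^2}<\rho$, and pass to a subsequence along which $v_k\to\beta e$. Let $y_k$ be the atom of generation $k$ that comes from $C_{k-1}(x)$. Then
$$(y_k-x)/t_k=\beta e-p_k+o(1),$$
and the unit vectors $p_k$ tend weakly to zero. Hence $y_k\in X_x$ and $\lambda|y_k-x|\leq\rho t_k$ for large $k$ in the subsequence. At $r=|y_k-x|$, the ratio defining $\Theta_\lambda$ is therefore at least $2^{k-1}$.
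\end{proof}

\section{Variations}\label{s:variations}

The symmetry used in Proposition \ref{p:ratio-suff} also applies to the original defect of Badger and Naples. It shows that convergence of their series can be replaced by a much weaker condition on its terms.

\begin{proposition}
Theorem \ref{t:BN} remains true if convergence of the series is replaced by the condition that $\Defect(\mu,Q_k(x),X(V,\alpha))<1$ for all large $k$.
\end{proposition}

\begin{proof}
The new set contains the old one, so we only need to cover almost all of it by graphs. We use two facts from \cite{BN}. First, only countably many assignments $Q\mapsto\Delta^*_{Q,X}$ occur \cite[proof of Lemma 4.3]{BN}, so we may fix $X$. Second, by \cite[Lemma 2.1]{BN}, there is $s=s(n,\alpha)>0$ such that $Q_k(y)\in\Delta^*_{Q_k(x),X}$ whenever $y\in X_x$ and $s2^{-k-1}\leq|x-y|\leq s2^{-k}$.

Let $E_j$ be the set of $x$ with $\mu(Q_k(x))>0$ and $\Defect(\mu,Q_k(x),X)<1$ for all $k\geq j$. Suppose that $x,y\in E_j$, $y\in X_x$, and $|x-y|\leq s2^{-j}$. For a suitable $k\geq j$, the second fact applies to both orderings of the pair and gives
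$$\mu(Q_k(y))<\mu(Q_k(x))<\mu(Q_k(y)).$$
This is impossible. By Lemma \ref{l:geometric}, $E_j$ lies in countably many $X$-graphs.
\end{proof}

The proof of Theorem \ref{t:general} uses no linear structure and is valid in any separable metric space. It applies to every family of sets in which containment can be tested on a bounded number of points by a closed condition. For example, the affinely independent $(m+2)$-tuples form an obstruction $\cB_m$, whose free sets are the subsets of affine $m$-planes. Hence the part of $\mu$ carried by $m$-planes is
$$\mu\res\{x:G^*_{\mu,\cB_m}(x)<\infty\},$$
and no choice of direction is involved.

Smooth submanifolds of $\RR^n$ fit the same scheme. Let $j\geq1$ and $0<s\leq1$, and norm $C^{j,s}(\RR^m)$ by the maximum of the suprema of the derivatives of order at most $j$ and the $s$-H\"older seminorms of those of order $j$. Fefferman's finiteness principle \cite{Fef} provides $N=N(j,m)\geq2$ with the following property. A real function on a subset of $\RR^m$ has a $C^{j,s}$ extension, provided that its restrictions to sets of at most $N$ points have extensions with uniformly bounded norms.

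For a coordinate $m$-plane $V\subset\RR^n$ and an integer $M\geq1$, let $\cB_{V,M}$ consist of the nonconstant $N$-tuples that do not lie on the graph of any $f:V\to V^\perp$ whose components have norm at most $M$. This set is open by the Arzel\`a--Ascoli theorem, so it is an obstruction. Each of those graphs is free. Conversely, each free set lies in a $C^{j,s}$ graph over $V$, by the finiteness principle applied to each component. Finally, every embedded $m$-dimensional $C^{j,s}$ submanifold is covered by countably many $C^{j,s}$ graphs over coordinate planes. Theorem \ref{t:general} thus gives the following answer to a problem raised in \cite[\S4]{Bad}.

\begin{corollary}
For every Radon measure $\mu$ on $\RR^n$, the part of $\mu$ carried by $m$-dimensional $C^{j,s}$ submanifolds is
$$\mu\res\{x:G^*_{\mu,\cB_{V,M}}(x)<\infty\text{ for some }V\text{ and }M\}.$$
\end{corollary}

This criterion is less geometric than the one for cones, because the forbidden tuples are defined by interpolation. We do not know a criterion in closed form, in the manner of Theorem \ref{t:ratio}, for $C^{j,s}$ submanifolds or for graphs with an exactly prescribed positive Lipschitz constant.

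\end{document}
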